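\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^2}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\title{The energy and the condition number of the spherical Fibonacci points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spherical Fibonacci points are among the most widely used point sets on the sphere, but the asymptotic behaviour of their energy beyond the leading term has been known only from numerical experiments. We prove that their logarithmic energy is
$$\Big(\frac12-\log 2\Big)N^2-\frac12N\log N+F(\log N)\,N+o(N),$$
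where $F$ is an explicit, non-constant periodic function. Thus the first two terms are those of the minimal energy, while the coefficient of $N$ has no limit. We also find the second term of the Riesz $s$-energy for $-2<s<2$, and show that the polynomials with these points as zeros have a condition number of the optimal order $\sqrt N$. When the golden ratio is replaced by another irrational, the bounds for the logarithmic energy and the condition number persist if and only if its partial quotients are bounded.
\end{abstract}

\section{Introduction}
We parametrise the unit sphere $\Sp\subset\R^3$ by
$$x(u,\theta)=\Big(2\sqrt{u(1-u)}\cos2\pi\theta,\ 2\sqrt{u(1-u)}\sin2\pi\theta,\ 1-2u\Big),\qquad 0\le u\le1,$$
so that $d\sigma=du\,d\theta$ is the normalised area. Our subject is the spiral of $N\ge2$ points
\begin{equation}\label{eq:points}
x_j=x(u_j,j\alpha),\qquad u_j=\frac{j-1/2}{N},\qquad 1\le j\le N,
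\end{equation}
where $\alpha$ is a fixed irrational. For $\alpha=\varphi=(\sqrt5-1)/2$ these are the \emph{spherical Fibonacci points}, a standard choice of nodes in numerical integration and global modelling (see e.g.\ \cite{SP}).

The usual measures of the quality of such a set are its logarithmic and Riesz energies
$$E_{\log}=\sum_{i\ne j}\log\frac1{|x_i-x_j|},\qquad E_s=\sum_{i\ne j}\frac1{|x_i-x_j|^s}.$$
The means of the two kernels over the sphere are $\kappa=\frac12-\log2$ and $I_s=2^{1-s}/(2-s)$. B\'etermin and Sandier \cite{BS} proved that the least logarithmic energy of $N$ points is
$$\kappa N^2-\tfrac12N\log N+C_{\log}N+o(N),\qquad C_{\log}\le-0.0556.$$
The minimal Riesz energies are discussed in \cite{BHS}.

Finding points of nearly minimal logarithmic energy is Smale's seventh problem \cite{Smale}. It grew out of the request of Shub and Smale \cite{SS} for explicit well conditioned polynomials. That request was met by Beltr\'an, Etayo, Marzo and Ortega-Cerd\`a \cite{BEMO}, who reached the optimal order $\sqrt N$ for the condition number. Beltr\'an and Etayo \cite{BE} computed the expected energy of a related random family, the Diamond ensemble, up to $o(N)$. Both constructions consist of regular polygons on suitably chosen parallels, and their analysis depends on this feature.

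The set \eqref{eq:points} has only one point on each parallel. Its energies were studied numerically by Hardin, Michaels and Saff \cite{HMS}, and the data suggest that $E_{\log}$ shares its first two terms with the minimum. For a close variant, Aistleitner, Brauchart and Dick \cite{ABD} proved the bound $O(N^{-1/2})$ for the cap discrepancy, which is too weak to give the second term. To our knowledge the problem of determining the energy has remained open. We solve it here.

\begin{thm}\label{thm:golden}
The spherical Fibonacci points satisfy
$$E_{\log}=\kappa N^2-\tfrac12N\log N+F(\log N)\,N+o(N),$$
where $F$, given in \eqref{eq:F}, is continuous and has period $2\log(1/\varphi)$. The function $F$ is not constant. Its mean value is
$$\frac14\log5-\frac12\log\pi-\frac\gamma2+\frac{L'(1,\chi)}{2L(1,\chi)}=-0.0447\ldots,$$
where $\gamma$ is Euler's constant and $\chi$ is the quadratic character modulo $5$.
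\end{thm}

The points \eqref{eq:points} are the stereographic images of the zeros of
$$P_N(z)=\prod_{j=1}^N\Big(z-\sqrt{\tfrac{2j-1}{2N-2j+1}}\;e^{2\pi ij\alpha}\Big).$$
Recall that a polynomial $P=\sum_{k=0}^Np_kz^k$ of degree $N$ has condition number
$$\mu(P)=\max_{P(z)=0}\frac{\sqrt N\,\|P\|\,(1+|z|^2)^{(N-2)/2}}{|P'(z)|},\qquad\|P\|^2=\sum_{k=0}^N\binom Nk^{-1}|p_k|^2.$$

\begin{thm}\label{thm:equiv}
For an irrational $\alpha$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\alpha$ has bounded partial quotients;
\item $\mu(P_N)=O(\sqrt N)$;
\item $E_{\log}\le\kappa N^2-\frac12N\log N+O(N)$.
\end{enumerate}
\end{thm}

In particular, a single closed formula gives polynomials of every degree whose condition numbers have the optimal order. Theorem \ref{thm:golden} comes from a formula that covers all $\alpha$ satisfying (i), as well as the Riesz energies. To state it we need some facts about plane lattices.

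\subsection{The Epstein zeta function}
Write $e(z)=e^{2\pi iz}$. For $\im\tau=y>0$, let $\Lambda_\tau=y^{-1/2}(\Z\tau+\Z)$ and
$$Z(\tau,w)=\sum_{0\ne v\in\Lambda_\tau}|v|^{-2w},\qquad\re w>1.$$
This function is invariant under $\mathrm{SL}_2(\Z)$, and it continues holomorphically to all $w\ne1$. With Dedekind's function $\e t a$ replaced by its product expansion, the modular invariant $-\log(\sqrt y\,|\eta(\tau)|^2)$ is
\begin{equation}\label{eq:W}
W(\tau)=\frac{\pi y}6-\frac12\log y-2\sum_{n\ge1}\log|1-e(n\tau)|.
\end{equation}
Kronecker's first limit formula (see \cite{Siegel}) and the functional equation give
\begin{align}
Z(\tau,w)&=\frac\pi{w-1}+2\pi\big(\gamma-\log2+W(\tau)\big)+O(w-1),\label{eq:K1}\\
Z(\tau,w)&=-1+2\big(W(\tau)-\log2\pi\big)w+O(w^2),\label{eq:K0}
\end{align}
near $w=1$ and $w=0$ respectively. To the point $x_j$ we attach
$$\tau_j=\alpha+iy_j,\qquad y_j=\frac1{4\pi Nu_j(1-u_j)}\le\frac1\pi.$$

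\begin{thm}\label{thm:energy}
Suppose that $\alpha$ has bounded partial quotients. Then
$$E_{\log}=\kappa N^2-\frac12N\log(\pi N)+\sum_{j=1}^NW(\tau_j)+o(N),$$
and for each $-2<s<2$,
$$E_s=I_sN^2+\Big(\frac N{4\pi}\Big)^{s/2}\sum_{j=1}^NZ(\tau_j,s/2)+o(N^{1+s/2}).$$
The numbers $W(\tau_j)$ and $Z(\tau_j,s/2)$ are bounded independently of $j$ and $N$.
\end{thm}

\section{Strategy}
Let $\|\theta\|$ denote the distance from $\theta$ to $\Z$. Unless stated otherwise, $\alpha$ has bounded partial quotients, that is,
\begin{equation}\label{eq:bad}
\|m\alpha\|\ge c/m\qquad(m\ge1)
\end{equation}
for some $c>0$. Implied constants may depend on $c$.

All three theorems rest on a two-sided estimate for the product of the distances from a point to the spiral. Put $\delta(x)=\min_j|x-x_j|$.

\begin{prop}\label{prop:product}
Uniformly for $N\ge2$ and $x\in\Sp$,
\begin{equation}\label{eq:product}
\prod_{j=1}^N|x-x_j|\asymp e^{-\kappa N}\min\big(1,\sqrt N\,\delta(x)\big).
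\end{equation}
Moreover, $|x_i-x_j|\gg N^{-1/2}$ for $i\ne j$.
\end{prop}

The idea of deducing a bound for the condition number from an estimate of this shape is due to \cite{BEMO}. For the spiral, the product in \eqref{eq:product} is a shifted and damped form of the sine product $\prod_j|2\sin\pi j\alpha|$. In Section \ref{sec:dec} we split it into three factors. The first does not involve $\alpha$. The second holds the low frequencies, and is bounded because of cancellation in exponential sums. The third is governed by the points near $x$.

To pass from the product to the energies, we write the kernels as mixtures of Gaussians, as in Ewald summation. Let $\nu$ be the sum of the unit masses at $x_1,\dots,x_N$ minus $N\sigma$. For $a>0$ set
\begin{equation}\label{eq:Theta}
\Theta(a)=\iint e^{-a|x-x'|^2}d\nu(x)\,d\nu(x')=\sum_{i,j}e^{-a|x_i-x_j|^2}-N^2\,\frac{1-e^{-4a}}{4a}.
\end{equation}
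We shall compare the functions
$$H_N(b)=\frac{\Theta(Nb)}N\qquad\text{and}\qquad H_\tau(b)=\sum_{v\in\Lambda_\tau}e^{-4\pi b|v|^2}-\frac1{4b}.$$

\begin{lem}\label{lem:dom}
The lattices $\Lambda_{\tau_j}$ lie in a compact set independent of $j$ and $N$. If $H$ is $H_N$ or one of the $H_{\tau_j}$, then
$$H(b)\ll b\quad(0<b\le1),\qquad H(b)-1\ll1/b\quad(b\ge1).$$
\end{lem}

\begin{lem}\label{lem:local}
For each fixed $b>0$ we have $H_N(b)-\frac1N\sum_jH_{\tau_j}(b)\to0$ as $N\to\infty$.
\end{lem}

Lemma \ref{lem:local} expresses that the spiral looks locally like a lattice whose shape changes with the latitude, a picture familiar from phyllotaxis \cite{Lev}. This does not determine the energy by itself, since the kernels have long range. The long-range part is controlled by the bound $H_N(b)\ll b$, which we obtain from Proposition \ref{prop:product}. The proofs are in Section \ref{sec:proofs}.

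\section{Decomposition}\label{sec:dec}
Let $\ell(u)=\frac12\log\frac u{1-u}$. A direct computation gives
\begin{align}
|x(u,\theta)-x(v,\theta')|&=2\big|\sqrt{u(1-v)}\,e(\theta)-\sqrt{v(1-u)}\,e(\theta')\big|\notag\\
&=M(u,v)\,\big|1-e^{-|\ell(u)-\ell(v)|}e(\theta'-\theta)\big|,\label{eq:dist}
\end{align}
where $M(u,v)=2\sqrt{\max(u,v)(1-\min(u,v))}$.

Fix $x=x(u,\theta)$ with $0<u<1$, and put
$$d_j=|\ell(u)-\ell(u_j)|,\qquad\theta_j=j\alpha-\theta,\qquad\rho_j=d_j+\|\theta_j\|,$$
$$J=1+Nu(1-u),\qquad h=J^{-1/2}.$$
In the coordinates $(\ell,\theta)$, the number $h$ is the natural spacing of the points near $x$.

For $d\ge0$ we remove the first two harmonics from the logarithm, setting
$$\lambda(d,\theta)=\log|1-e^{-d}e(\theta)|+e^{-d}\cos2\pi\theta+\tfrac12e^{-2d}\cos4\pi\theta.$$
For $d>0$ this equals $-\sum_{m\ge3}m^{-1}e^{-md}\cos2\pi m\theta$. We then localise by taking a third difference:
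$$K(d,\theta)=\lambda(d,\theta)-3\lambda(d+h,\theta)+3\lambda(d+2h,\theta)-\lambda(d+3h,\theta).$$
Finally, let
$$S_m=\sum_{j=1}^Ne^{-md_j}e(m\theta_j),$$
and put $r_1=r_2=1$ and $r_m=1-(1-e^{-mh})^3$ for $m\ge3$.

\begin{lem}\label{lem:dec}
If $x$ is not one of the $x_j$, then $\sum_j\log|x-x_j|=A+B+C$, where
$$A=\sum_{j=1}^N\log M(u,u_j),\qquad B=-\sum_{m\ge1}\frac{r_m}m\re S_m,\qquad C=\sum_{j=1}^NK(d_j,\theta_j).$$
\end{lem}

\begin{proof}
Expanding the three shifted copies of $\lambda$ in their absolutely convergent series, we find
$$\log|1-e^{-d}e(\theta)|-K(d,\theta)=-\sum_{m\ge1}\frac{r_m}me^{-md}\cos2\pi m\theta.$$
Now use \eqref{eq:dist} and sum over $j$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{The terms $A$ and $B$}

\begin{lem}\label{lem:A}
We have $A=-\kappa N+O(1)$.
\end{lem}

\begin{proof}
Let $g(v)=\log\max(u,v)$, so that $\int_0^1g=u-1$. We compare $g(u_j)$ with the mean of $g$ over the cell $[(j-1)/N,j/N]$. Since $|g(v)-g(u_j)|\le|\log(v/u_j)|$, the difference is always $O(1)$. If $j\ge2$ and the cell does not contain $u$, then $|g''(v)|\le v^{-2}$ on the cell, and the difference is $O(j^{-2})$. Hence
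$$\sum_j\log\max(u,u_j)=(u-1)N+O(1).$$
By symmetry, $\sum_j\log(1-\min(u,u_j))=-uN+O(1)$. It follows that $A=N\log2-N/2+O(1)$.
\end{proof}

\begin{lem}\label{lem:B}
We have $B=O(1)$.
\end{lem}

\begin{proof}
Let $f(v)=e^{-m|\ell(v)-\ell(u)|}$ for $0<v<1$, and $f(v)=0$ otherwise. Put $f_j=f((j-1/2)/N)$ for all $j\in\Z$, so that $|S_m|=|\sum_jf_je(mj\alpha)|$. The sequence $(f_j)$ is unimodal with values in $[0,1]$, and $|1-e(m\alpha)|\ge4\|m\alpha\|$. One summation by parts therefore gives
\begin{equation}\label{eq:S1}
|S_m|\le\frac1{2\|m\alpha\|}.
\end{equation}
This bounds the terms $m=1,2$ of $B$. For $m\ge3$ we claim that
\begin{equation}\label{eq:S2}
|S_m|\ll\frac m{J\,\|m\alpha\|^2}.
\end{equation}
If $J\le2$, this follows from \eqref{eq:S1}, so assume that $J>2$.

Note that $\ell'(v)=1/(2v(1-v))=2\cosh^2\ell(v)$, and that $e^{mt}\cosh^2t$ increases with $t$. Hence $f'$ increases from $0$ to $m\ell'(u)$ on $(0,u)$, and from $-m\ell'(u)$ to $0$ on $(u,1)$. Its total variation on $\R$ is $4m\ell'(u)$. Since
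$$f_{j+1}-2f_j+f_{j-1}=\int\max\Big(0,\frac1N-\Big|v-\frac{j-1/2}N\Big|\Big)\,df'(v),$$
and the integrands sum to $1/N$, we get
$$\sum_j|f_{j+1}-2f_j+f_{j-1}|\le\frac{2m}{Nu(1-u)}\le\frac{4m}J.$$
Two summations by parts now give \eqref{eq:S2}.

By \eqref{eq:bad}, the points $m\alpha$ with $0\le m\le Q$ are $c/Q$-separated modulo $1$. Thus $\sum_{1\le m\le Q}\|m\alpha\|^{-2}\ll Q^2$. As $0\le r_m\le3e^{-mh}$ for $m\ge3$, we conclude that
$$\sum_{m\ge3}\frac{r_m}m|S_m|\ll\frac1J\sum_{m\ge3}\frac{e^{-mh}}{\|m\alpha\|^2}\ll\frac1{Jh^2}=1.\qedhere$$
\end{proof}

\subsection{The term $C$}
We begin by counting the points near $x$. In the next lemma, $x$ is allowed to be one of the $x_j$.

\begin{lem}\label{lem:count}
The following estimates hold.
\begin{enumerate}[label=(\alph*)]
\item $\#\{j:\rho_j\le r\}\ll1+Jr^2$ for $0<r\le4$.
\item $\rho_i+\rho_j\gg h$ for $i\ne j$.
\item $\sum_je^{-3d_j}\ll J$.
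\item $\min(1,\rho_j/h)\asymp\min(1,\sqrt N|x-x_j|)$ for every $j$.
\end{enumerate}
\end{lem}

\begin{proof}
The inverse function $U$ of $\ell$ satisfies $U'=2U(1-U)$. So $\log U$, $\log(1-U)$ and $\log U'$ all have Lipschitz constant at most $2$. In particular,
\begin{equation}\label{eq:index}
d_i,d_j\le r\quad\Longrightarrow\quad|i-j|=N|u_i-u_j|\le4Jre^{2r}.
\end{equation}
Hence at most $1+4Jre^{2r}$ indices have $d_j\le r$, which gives (c).

If $i\ne j$ and $\rho_i,\rho_j\le r\le4$, then $\|(i-j)\alpha\|\le2r$. By \eqref{eq:bad} and \eqref{eq:index},
$$\frac c{2r}\le|i-j|\ll Jr.$$
This gives (a) and (b).

For (d) we use \eqref{eq:dist}, the inequality $Nu_j(1-u_j)\ge1/4$, and
\begin{equation}\label{eq:size}
|1-e^{-d}e(\theta)|\asymp\min(1,d+\|\theta\|).
\end{equation}
If $d_j\le1$, then $u\asymp u_j$ and $1-u\asymp1-u_j$. Hence $NM(u,u_j)^2\asymp J$, and $\sqrt N|x-x_j|\asymp\rho_j/h$. If $d_j>1$, then $\rho_j/h>1$, and also $\sqrt N|x-x_j|\gg\sqrt{Nu_j(1-u_j)}\gg1$.
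\end{proof}

\begin{lem}\label{lem:C}
We have $C=\log\min(1,\sqrt N\delta(x))+O(1)$.
\end{lem}

\begin{proof}
Write $\rho=d+\|\theta\|$. By \eqref{eq:size} and the series for $\lambda$, we have $\partial_d^3\lambda\ll\rho^{-3}$ everywhere, and $\partial_d^3\lambda\ll e^{-3d}$ for $d\ge1$. Therefore
$$K(d,\theta)\ll(h/\rho)^3,\qquad\text{and}\qquad K(d,\theta)\ll h^3e^{-3d}\quad\text{if }d\ge1.$$
Parts (a) and (c) of Lemma \ref{lem:count} give
$$\sum_{h<\rho_j\le2}|K(d_j,\theta_j)|\ll\sum_{k\ge0}8^{-k}(1+4^k)\ll1,\qquad\sum_{\rho_j>2}|K(d_j,\theta_j)|\ll h^3J\le1.$$

Now let $\rho\le h$. Then $\lambda(d,\theta)=\log\rho+O(1)$, while $\lambda(d+kh,\theta)=\log h+O(1)$ for $k=1,2,3$. So $K(d,\theta)=\log(\rho/h)+O(1)$. By (a) there are $O(1)$ indices with $\rho_j\le h$. By (b), all of them except the one with the least $\rho_j$ satisfy $\rho_j\gg h$. Thus
$$C=\log\min\Big(1,\min_j\rho_j/h\Big)+O(1),$$
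and (d) finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:product}]
Lemmas \ref{lem:dec}, \ref{lem:A}, \ref{lem:B} and \ref{lem:C} give \eqref{eq:product} away from the poles and the points $x_j$. By continuity it holds everywhere. For the separation, take $x=x_i$ in Lemma \ref{lem:count}. Then $\rho_i=0$, and (b) and (d) show that $\sqrt N|x_i-x_j|\gg1$ for $j\ne i$.
\end{proof}

\subsection{The Gaussian sums}

\begin{proof}[Proof of Lemma \ref{lem:dom}]
A vector $v=y_j^{-1/2}(k\tau_j-p)$ of $\Lambda_{\tau_j}$ has
$$|v|^2=k^2y_j+(k\alpha-p)^2/y_j.$$
This is at least $2|k|\,\|k\alpha\|\ge2c$ if $k\ne0$, and at least $\pi$ if $k=0$ and $p\ne0$. The lattices have covolume one, so they lie in a compact set. The bound for $H_{\tau_j}(b)$ with $b\ge1$ follows at once. The bound with $b\le1$ follows from the Poisson summation formula
\begin{equation}\label{eq:Poisson}
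H_\tau(b)=\frac1{4b}\sum_{0\ne v\in\Lambda_\tau}e^{-\pi|v|^2/(4b)}.
\end{equation}
For $b\ge1$, the bound for $H_N(b)$ follows from \eqref{eq:Theta} and the separation of the points.

It remains to show that $\Theta(a)\ll a$ for all $a>0$. Consider the potential
$$V(x)=\int\log|x-x'|\,d\nu(x')=\sum_j\log|x-x_j|+\kappa N.$$
By Proposition \ref{prop:product},
\begin{equation}\label{eq:V}
\int V^2d\sigma\ll1+\sum_j\int_{|x-x_j|\le N^{-1/2}}\log^2\big(\sqrt N|x-x_j|\big)\,d\sigma(x)\ll1.
\end{equation}
Let $\Delta$ be the Laplacian on $\Sp$. For smooth $g$, Green's formula gives
$$2\int\log|x-x'|\,\Delta g(x)\,d\sigma(x)=g(x')-\int g\,d\sigma,$$
and hence $\int g\,d\nu=2\int V\Delta g\,d\sigma$. We apply this in both variables to $G(x,x')=e^{-a|x-x'|^2}$. Since $\Delta_x$ and $\Delta_{x'}$ agree on functions of $|x-x'|$, we obtain
$$\Theta(a)=4\iint\Delta_x^2G(x,x')\,V(x)V(x')\,d\sigma(x)\,d\sigma(x').$$
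By \eqref{eq:V} and the inequality $2|V(x)V(x')|\le V(x)^2+V(x')^2$, it suffices to prove that $\int|\Delta_x^2G|\,d\sigma(x)\ll a$.

In the variable $\xi=|x-x'|^2\in[0,4]$, the measure is $d\xi/4$ and the Laplacian is $\partial_\xi\,\xi(4-\xi)\,\partial_\xi$. Therefore $\Delta^2e^{-a\xi}\ll a$ if $a\le1$, and
$$\Delta^2e^{-a\xi}\ll a^2(1+a\xi)^2e^{-a\xi}\qquad\text{if }a\ge1.$$
In both cases the integral is $O(a)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}]
We must compare, on average over $i$, the sums
$$\sum_je^{-bN|x_i-x_j|^2}\qquad\text{and}\qquad\sum_{v\in\Lambda_{\tau_i}}e^{-4\pi b|v|^2}.$$
The sets $\{\sqrt Nx_j\}$ and $\Lambda_{\tau_i}$ are uniformly separated. So both sums are $O_b(1)$, and their terms with $\sqrt N|x_i-x_j|>R$, respectively $|v|>R$, contribute an amount that tends to $0$ as $R\to\infty$, uniformly in $i$ and $N$. We may therefore fix $R$ and $\varepsilon>0$, assume that $\varepsilon\le u_i\le1-\varepsilon$, and match the remaining terms. Constants may now depend on $R$ and $\varepsilon$, and $y_i\asymp1/N$.

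To an index $j$ we associate $k=j-i$, the integer $p$ nearest to $k\alpha$, and the vector $v=y_i^{-1/2}(k\tau_i-p)$. If $\sqrt N|x_i-x_j|\le R$, then \eqref{eq:dist} and \eqref{eq:size} show that
\begin{equation}\label{eq:range}
k\ll\sqrt N,\qquad k\alpha-p\ll N^{-1/2}.
\end{equation}
Conversely, every $v\in\Lambda_{\tau_i}$ with $|v|\le R$ satisfies \eqref{eq:range}, so for large $N$ it is associated with exactly one index $j$. In the range \eqref{eq:range}, Taylor's formula gives $\ell(u_j)-\ell(u_i)=2\pi y_ik+O(1/N)$. Inserting this in \eqref{eq:dist}, we get
$$\sqrt N|x_i-x_j|=4\pi\sqrt{Nu_i(1-u_i)}\,|k\tau_i-p|+O(N^{-1/2})=\sqrt{4\pi}\,|v|+O(N^{-1/2}).$$
Only a bounded number of terms is involved, so the lemma follows.
\end{proof}

\subsection{Main proofs}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
The boundedness assertion follows from the compactness in Lemma \ref{lem:dom}.

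We allow complex $s$, at first with $0<\re s<2$. From the identity $\Gamma(s/2)r^{-s}=\int_0^\infty e^{-ar^2}a^{s/2-1}da$ and \eqref{eq:Theta},
$$\Gamma(s/2)\,\frac{E_s-I_sN^2}{N^{1+s/2}}=\int_0^\infty(H_N(b)-1)\,b^{s/2-1}db.$$
In the same strip,
$$\Gamma(s/2)(4\pi)^{-s/2}Z(\tau,s/2)=\int_0^\infty(H_\tau(b)-1)\,b^{s/2-1}db.$$
Indeed, splitting the usual theta integral at $b=1$ shows that for $\re s>2$ the left side is
$$\int_0^1H_\tau(b)\,b^{s/2-1}db-\frac2s+\frac1{2s-4}+\int_1^\infty\Big(H_\tau(b)-1+\frac1{4b}\Big)b^{s/2-1}db.$$
By \eqref{eq:Poisson} this expression is meromorphic in the plane, and in the strip it equals the right side.

Now put
$$D_N(s)=\frac{E_s-I_sN^2}{N^{1+s/2}}-\frac{(4\pi)^{-s/2}}N\sum_jZ(\tau_j,s/2).$$
We have shown that
$$D_N(s)=\frac1{\Gamma(s/2)}\int_0^\infty\Big(H_N(b)-\frac1N\sum_jH_{\tau_j}(b)\Big)b^{s/2-1}db.$$
By Lemma \ref{lem:dom}, the bracket is $O(\min(b,1/b))$ uniformly in $N$. Both sides are thus holomorphic for $|\re s|<2$, and the identity extends to this strip. Lemma \ref{lem:local} and dominated convergence show that $D_N\to0$ locally uniformly there. This is the formula for $E_s$.

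By Cauchy's formula, also $D_N'(0)\to0$. At $s=0$ we have $E_s=N^2-N$ and $I_s=1$, with derivatives $E_{\log}$ and $\kappa$. Together with \eqref{eq:K0}, this gives
$$D_N'(0)=\frac{E_{\log}-\kappa N^2}N+\frac12\log(\pi N)-\frac1N\sum_jW(\tau_j).$$
The formula for $E_{\log}$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:golden}]
We use Hecke's parametrisation of the closed geodesic of a real quadratic field (see \cite{Siegel}). Let a prime denote conjugation in $\mathbb Q(\sqrt5)$, so that $\varphi'=-1/\varphi$. For $v>0$ let
$$\tau(v)=\frac{\varphi-iv\varphi'}{1-iv}=\varphi+\frac{i\sqrt5\,v}{1-iv}.$$
This point runs through the semicircle with endpoints $\varphi$ and $\varphi'$. If $\beta=k\varphi+p$, then $k\tau(v)+p=(\beta-iv\beta')/(1-iv)$. Hence
\begin{equation}\label{eq:Hecke}
Z(\tau(v),w)=5^{w/2}\sum_{0\ne\beta\in\Z[\varphi]}\big(\beta^2/v+v\beta'^2\big)^{-w}\qquad(\re w>1).
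\end{equation}
The substitution $\beta\mapsto\varphi\beta$ shows that this is invariant under $v\mapsto\varphi^2v$. By \eqref{eq:K1}, so is $\omega(v)=W(\tau(v))$.

The hyperbolic distance between $\varphi+iy$ and $\tau(y/\sqrt5)$ is $O(y)$ as $y\to0$. The function $W$ is continuous and modular invariant, and the $\tau_j$ stay in a compact set modulo $\mathrm{SL}_2(\Z)$. Therefore $W(\tau_j)=\omega(y_j/\sqrt5)+o(1)$, uniformly for $u_j$ in compact subsets of $(0,1)$. Both $W(\tau_j)$ and $\omega$ are bounded. Replacing the Riemann sum in Theorem \ref{thm:energy} by an integral, we obtain the stated expansion with
\begin{equation}\label{eq:F}
F(t)=-\frac12\log\pi+\int_0^1\omega\Big(\frac{e^{-t}}{4\pi\sqrt5\,u(1-u)}\Big)\,du.
\end{equation}
This function is continuous and has period $2\log(1/\varphi)$.

Write the Fourier series of the smooth function $\omega$ as $\sum_{k\in\Z}c_kv^{it_k}$, where $t_k=\pi k/\log(1/\varphi)$. Euler's beta integral gives
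$$F(t)=-\frac12\log\pi+\sum_{k\in\Z}c_k\,(4\pi\sqrt5)^{-it_k}\,\frac{\Gamma(1-it_k)^2}{\Gamma(2-2it_k)}\,e^{-it_kt}.$$
None of the gamma quotients vanishes, so $F$ is constant only if $\omega$ is. But the semicircle passes through both $i$ and $(-1+i\sqrt5)/2$, where the rapidly convergent series \eqref{eq:W} gives
$$W(i)=0.5273\ldots,\qquad W\Big(\frac{-1+i\sqrt5}2\Big)=0.5278\ldots.$$
Thus $F$ is not constant.

It remains to find $c_0$. The ring $\Z[\varphi]$ is a principal ideal domain with units $\pm\varphi^k$. Integrating \eqref{eq:Hecke} and collecting the generators of each ideal, we get Hecke's formula
$$\int_{\varphi^2}^1Z(\tau(v),w)\,\frac{dv}v=5^{w/2}\,\frac{\Gamma(w/2)^2}{\Gamma(w)}\,\zeta(w)L(w,\chi).$$
Multiply by $w-1$ and take logarithmic derivatives at $w=1$. By \eqref{eq:K1},
$$2(\gamma-\log2+c_0)=\frac12\log5-2\log2+\gamma+\frac{L'(1,\chi)}{L(1,\chi)}.$$
This gives the mean value $c_0-\frac12\log\pi$ of $F$.
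\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
Here $\alpha$ is an arbitrary irrational. We use the formula of Shub and Smale \cite{SS} (see also \cite{BEMO}),
\begin{equation}\label{eq:mu}
\mu(P_N)=\frac{\sqrt{N(N+1)}}2\cdot\frac{\big(\int\prod_j|x-x_j|^2\,d\sigma(x)\big)^{1/2}}{\min_i\prod_{j\ne i}|x_i-x_j|}.
\end{equation}

Assume (i). By Proposition \ref{prop:product}, the numerator of the second fraction is $O(e^{-\kappa N})$. Dividing \eqref{eq:product} by $|x-x_i|$ and letting $x\to x_i$, we get
\begin{equation}\label{eq:deriv}
\prod_{j\ne i}|x_i-x_j|\gg\sqrt N\,e^{-\kappa N}\qquad(1\le i\le N).
\end{equation}
This proves (ii).

Assume (ii). By Jensen's inequality the same numerator is at least $e^{-\kappa N}$, so \eqref{eq:mu} implies \eqref{eq:deriv}. Taking logarithms and summing over $i$ gives (iii).

Finally, we show that (iii) fails if (i) does. We use a Gaussian form of Elkies's positivity argument (see \cite[Ch.~VI]{Lang}). The identity $-2\log r=\int_0^\infty(e^{-ar^2}-e^{-a})\,da/a$ yields
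$$2(E_{\log}-\kappa N^2)=\int_0^\infty\big(\Theta(a)-N+Ne^{-a}\big)\frac{da}a.$$
For $a\le N$ we use that $\Theta(a)\ge0$, the Gaussian being positive definite on $\R^3$. For $a\ge N$ we use \eqref{eq:Theta}. The result is
\begin{equation}\label{eq:lower}
2(E_{\log}-\kappa N^2)\ge-N\log N-O(N)+\sum_{i\ne j}\int_N^\infty e^{-a|x_i-x_j|^2}\frac{da}a,
\end{equation}
with an absolute implied constant.

Let $\varepsilon>0$ be small. If the partial quotients are unbounded, there is $q\ge1$ with $q\|q\alpha\|\le\varepsilon$. Take $N=\lceil q^2/\varepsilon\rceil$. At least $N/4$ indices $j$ satisfy $u_j,u_{j+q}\in[1/4,3/4]$, and for these
$$|x_j-x_{j+q}|\ll q/N+\|q\alpha\|\ll\sqrt{\varepsilon/N},$$
again with absolute constants. The last sum in \eqref{eq:lower} is therefore $\gg N\log(1/\varepsilon)$. Since $\varepsilon$ is arbitrary, (iii) fails.
\end{proof}

\section{Concluding remarks}

\subsection{Cap discrepancy}
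Let $D_2$ be the $L^2$ discrepancy of the points with respect to spherical caps. By Stolarsky's invariance principle \cite{Stol}, $D_2^2$ is a constant multiple of $I_{-1}-E_{-1}/N^2$. The case $s=-1$ of Theorem \ref{thm:energy} therefore gives
$$D_2=O(N^{-3/4})$$
whenever $\alpha$ has bounded partial quotients. By Beck's lower bound \cite{Beck}, this is the best possible order for any $N$ points. The argument is specific to the mean square, and does not give this order for the supremum over caps.

\subsection{Distance from the minimum}
The mean of $F$ exceeds $C_{\log}$ by more than $0.01$. So the spherical Fibonacci points do not minimise the logarithmic energy up to $o(N)$, and they are not a solution of Smale's problem, which asks for an error $O(\log N)$.

The proof of Theorem \ref{thm:golden} uses the periodicity of the geodesic in an essential way. For a general $\alpha$ with bounded partial quotients, Theorem \ref{thm:energy} describes the coefficient of $N$ as a moving average of $W$ along a bounded geodesic on the modular surface. We do not know which $\alpha$ minimises the upper limit of this average.

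\begin{thebibliography}{99}
\bibitem{ABD} C.~Aistleitner, J.~S.~Brauchart and J.~Dick, Point sets on the sphere $\mathbb S^2$ with small spherical cap discrepancy, \emph{Discrete Comput. Geom.} 48 (2012), 990--1024.
\bibitem{Beck} J.~Beck, Sums of distances between points on a sphere -- an application of the theory of irregularities of distribution to discrete geometry, \emph{Mathematika} 31 (1984), 33--41.
\bibitem{BE} C.~Beltr\'an and U.~Etayo, The Diamond ensemble: a constructive set of spherical points with small logarithmic energy, \emph{J. Complexity} 59 (2020), 101471.
\bibitem{BEMO} C.~Beltr\'an, U.~Etayo, J.~Marzo and J.~Ortega-Cerd\`a, A sequence of polynomials with optimal condition number, \emph{J. Amer. Math. Soc.} 34 (2021), 219--244.
\bibitem{BS} L.~B\'etermin and E.~Sandier, Renormalized energy and asymptotic expansion of optimal logarithmic energy on the sphere, \emph{Constr. Approx.} 47 (2018), 39--74.
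\bibitem{BHS} J.~S.~Brauchart, D.~P.~Hardin and E.~B.~Saff, The next-order term for optimal Riesz and logarithmic energy asymptotics on the sphere, \emph{Contemp. Math.} 578 (2012), 31--61.
\bibitem{HMS} D.~P.~Hardin, T.~Michaels and E.~B.~Saff, A comparison of popular point configurations on $\mathbb S^2$, \emph{Dolomites Res. Notes Approx.} 9 (2016), 16--49.
\bibitem{Lang} S.~Lang, \emph{Introduction to Arakelov Theory}, Springer, 1988.
\bibitem{Lev} L.~S.~Levitov, Energetic approach to phyllotaxis, \emph{Europhys. Lett.} 14 (1991), 533--539.
\bibitem{SS} M.~Shub and S.~Smale, Complexity of Bezout's theorem III. Condition number and packing, \emph{J. Complexity} 9 (1993), 4--14.
\bibitem{Siegel} C.~L.~Siegel, \emph{Lectures on Advanced Analytic Number Theory}, Tata Institute, Bombay, 1961.
\bibitem{Smale} S.~Smale, Mathematical problems for the next century, \emph{Math. Intelligencer} 20 (1998), no.~2, 7--15.
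\bibitem{Stol} K.~B.~Stolarsky, Sums of distances between points on a sphere II, \emph{Proc. Amer. Math. Soc.} 41 (1973), 575--582.
\bibitem{SP} R.~Swinbank and R.~J.~Purser, Fibonacci grids: a novel approach to global modelling, \emph{Q. J. R. Meteorol. Soc.} 132 (2006), 1769--1793.
\end{thebibliography}

\end{document}
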